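\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremNoNumber}{Theorem}
\newtheorem*{Convention}{Notational convention}
\newtheorem{TheoremIntro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The ray transform of slowly decaying functions]{The geodesic ray
transform of slowly decaying functions on Cartan-Hadamard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the geodesic ray transform on a Cartan-Hadamard surface of bounded
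curvature is injective on functions which decay, together with their gradient,
at any exponential rate. If the curvature is everywhere negative, then any
integrable rate suffices and no curvature bound is needed. Both results hold
for tensor fields of every order, modulo potential fields.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A continuous function on $\mR^2$ is determined by its line integrals if it is
$O(|x|^{-\eta})$ for some $\eta>1$. This is Jensen's \cite{Jen04} sharpening of
a theorem in \cite{Hel99}, and it covers all exponents for which the integrals
converge. On the hyperbolic plane Helgason \cite{Hel94} proved injectivity for
functions that are $O(e^{-d(x,o)})$.

Let $(M,g)$ be a Cartan-Hadamard surface, that is, a smooth, complete, simply
connected surface with Gaussian curvature $K\le0$. Fix $o\in M$ and write
$r(x)=d(x,o)$. We regard a symmetric $m$-tensor field $f$ as the function
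$f_x(v,\dots,v)$ on the unit tangent bundle $SM$. Its geodesic ray transform is
\[
  If(x,v)=\int_{-\infty}^\infty f(\varphi_t(x,v))\,dt,
\]
where $\varphi_t$ is the geodesic flow. We call $f$ \emph{potential} if $m=0$
and $f=0$, or if $m\ge1$ and $f$ is the symmetrized covariant derivative of a
$C^1$ symmetric $(m-1)$-tensor field tending to zero at infinity. Potential
fields are annihilated by $I$, and the problem is to prove the converse. Let
$E^1_\eta$ be the class of $C^1$ fields with $|f|+|\nabla f|=O(e^{-\eta r})$,
and $P^1_\eta$ the class with $|f|+(1+r)|\nabla f|=O((1+r)^{-\eta})$.

Lehtonen \cite{Leh16} proved injectivity for functions in $E^1_\eta$ when
$-K_0\le K\le0$ and $\eta>\frac52\sqrt{K_0}$, and for functions in $P^1_\eta$
when $K=O(r^{-\kappa})$, $\kappa>2$, and $\eta>\frac32$. In both cases $f$ was
assumed to be $C^2$. Lehtonen, Railo and Salo \cite{LRS18} treated $C^1$ tensor
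fields in every dimension. On surfaces their conditions are
$\eta>\frac32\sqrt{K_0}$ and $\eta>2$, respectively. Further results are known
when the metric has an asymptotic expansion at infinity: see
\cite{GGSU19,EG26} for the hyperbolic and \cite{GLT19} for the conic case. The
recent preprints \cite{Pre26a,Pre26b} treat compact nontrapping surfaces with
strictly convex boundary.

Our first theorem removes the threshold on the exponential rate. Let $\ell(R)$
be the length of the circle $\{r=R\}$.

\begin{TheoremIntro}\label{thm1}
Let $(M,g)$ be a Cartan-Hadamard surface and let $f$ be a $C^1$ symmetric
$m$-tensor field, $m\ge0$, such that
\begin{equation}\label{hyp1}
  |f|+|\nabla f|\le Ce^{-\eta r}(1+\ell(r))^{-\eta}
\end{equation}
for some $\eta>0$. If $If=0$, then $f$ is potential.

In particular, if $-K_0\le K\le0$, then for every $\eta>0$ each
$f\in E^1_\eta$ with $If=0$ is potential.
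\end{TheoremIntro}

The second assertion follows from the first because $\ell$ then grows at most
exponentially. In negative curvature the decay need not be related to the
geometry at all.

\begin{TheoremIntro}\label{thm2}
Let $(M,g)$ be a Cartan-Hadamard surface with $K(x)<0$ for all $x$. Let $f$ be
a $C^1$ symmetric $m$-tensor field, $m\ge0$, such that
\begin{equation}\label{hyp2}
  |f|+|\nabla f|\le\mu(r),\qquad \int_0^\infty\mu(t)\,dt<\infty,
\end{equation}
where $\mu$ is continuous and non-increasing. If $If=0$, then $f$ is potential.
\end{TheoremIntro}

In Theorem \ref{thm2} the curvature may approach $0$ and $-\infty$ in an
arbitrary way, and the class $P^1_\eta$ is covered for every $\eta>1$. The
ranges in the two theorems are the largest possible: if $\eta=0$, or if $\mu$
is not integrable, the integrals defining $If$ can diverge. We do not prove
Theorem \ref{thm2} under the weaker assumption $K\le0$, and we do not know if
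the condition on $\nabla f$ can be dropped. Our method is limited to dimension
two.

The proofs in \cite{Leh16,LRS18} apply an energy identity to the solution $u$
of a transport equation. In our setting $f$ and $u$ need not be square
integrable, and in Theorem \ref{thm2} they need not lie in any $L^p$ with
$p<\infty$. We instead bound the horizontal derivatives of $u$ pointwise, and
pair $u$ with solutions of a dual equation which satisfy weighted estimates.
The weights are built from fibrewise holomorphic first integrals of the
geodesic flow.

Several ideas are borrowed. The pointwise bounds adapt the regularity argument
of Liv\v sic \cite{Liv71}. The first integrals come from the Beurling transform
of \cite{GK80,PSU15}. Multiplication by fibrewise holomorphic functions and
distributions was used in tensor tomography in \cite{PSU13,PSU14,Gui17}. The
complex surface on which we work is the transport twistor space of Bohr and
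Paternain \cite{BP23}, see also \cite{BLP23}. Our weighted estimate follows
Berndtsson and Charpentier \cite{BC00}, and fractional powers of a holomorphic
function serve as weights in \cite{BPa10}. The last step for Theorem \ref{thm1}
is Cohen's proof \cite{Coh61} of Wermer's maximality theorem.

In Section 2 we fix the setting and construct first integrals. Section 3 is
devoted to the function $u$ and Section 4 to the weighted estimate. The two
theorems are proved in Sections 5 and 6.

\begin{Convention}
The letter $C$ stands for constants which may depend on $M$, $f$ and other
objects that have been fixed, but not on the parameters $R,\tau,\delta,\eps$.
An unlabelled norm is that of $L^2(SM)$.
\end{Convention}

\section{The setting and preliminaries}

Write $B_R=\{r<R\}$. Since $K\le0$, the function $\ell$ is increasing and
$\Hess r^2\ge2g$. Hence for each $(x,v)\in SM$ at least one of the vectors
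$\xi=(x,\pm v)$ is \emph{escaping}, in the sense that
\begin{equation}\label{escape}
  r(\varphi_t\xi)^2\ge r(x)^2+t^2,\qquad t\ge0.
\end{equation}

We use the standard frame of $SM$, see \cite{PSU23}. It consists of the
geodesic vector field $X$, the vertical vector field $V$ and $X_\perp$. These
preserve the Liouville measure $d\Sigma$ and satisfy
\[
  [X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV.
\]
A function on $SM$ has a fibrewise Fourier series $w=\sum w_k$ with
$Vw_k=ikw_k$. The \emph{modes} of $w$ are the $k$ with $w_k\neq0$, and $w$ has
\emph{degree} at most $d$ if its modes lie in $[-d,d]$. Let $H_k$ be the space
of $w\in L^2(SM)$ with $Vw=ikw$, and let $\Omega_k=H_k\cap C_c^\infty(SM)$. The
vector fields $X_\pm=\frac12(X\pm iX_\perp)$ shift the modes by $\pm1$. In
isothermal coordinates, where $g=e^{2\lambda}|dz|^2$,
\begin{equation}\label{isothermal}
\begin{aligned}
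  X_+(ae^{ik\theta})&=e^{(k-1)\lambda}\,\partial_z(ae^{-k\lambda})\,
  e^{i(k+1)\theta},\\
  X_-(ae^{ik\theta})&=e^{-(k+1)\lambda}\,\partial_{\bar z}(ae^{k\lambda})\,
  e^{i(k-1)\theta}.
\end{aligned}
\end{equation}
From $X_+^*=-X_-$ and $[X_+,X_-]=\frac i2KV$ one gets the identity
\cite{GK80}
\begin{equation}\label{GK}
  \norm{X_+s}^2=\norm{X_-s}^2+\frac k2\int_{SM}|K||s|^2,\qquad s\in\Omega_k.
\end{equation}

Let $\A$ be the space of distributions $h=\sum_{k\ge1}h_k$ with $h_k\in H_k$
and $\norm{h}_\A=\sup_k\norm{h_k}<\infty$. By a \emph{first integral} we mean
an $h\in\A$ with $Xh=0$.

\begin{Lemma}\label{beurling}
Suppose that $M$ is not flat and let $k\ge1$.
\begin{enumerate}
\item For $w\in H_k$ there is $w'\in H_{k+2}$ with $X_+w+X_-w'=0$ and
$\norm{w'}\le\norm w$.
\item For $\phi\in\Omega_k$ there is $b\in\A$ with $Xb=\phi$ whose modes are
greater than $k$.
\item There is a first integral $h=\sum_{l\ge n}h_l$ such that $h_n$ is smooth
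and vanishes only over a discrete subset of $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{GK} the functional $X_+s\mapsto-\br{X_-s,w}$ on
$X_+\Omega_{k+1}$ is well defined and has norm at most $\norm w$. Represent it
by $w'\in H_{k+2}$.

(2) Take a ball $B$ which contains the projection of the support of $\phi$ and
a point where $K<0$. For $s\in\Omega_k$ the modulus $|s|$ is a function on $M$,
and $|\nabla|s||^2\le2(|X_+s|^2+|X_-s|^2)$. So \eqref{GK} and the Poincar\'e
inequality on $B$ give $|\br{s,\phi}|\le C\norm{X_+s}$. As in (1) we find
$b_{k+1}\in H_{k+1}$ with $X_-b_{k+1}=\phi$. Repeated use of (1) provides
$b_{k+3},b_{k+5},\dots$

(3) Centre isothermal coordinates at a point where $K<0$, so that
$\Delta\lambda(0)>0$. There is a holomorphic quadratic polynomial $P$ with
$\lambda-\re P=\frac14\Delta\lambda(0)|z|^2+O(|z|^3)$. The function
$a=e^{P-\lambda+i\theta}$ satisfies $X_-a=0$. On a small closed disc we have
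$K<0$, and $|a|<1$ except at the centre, where $|a|=1$. Let $\chi$ be a cutoff
in this disc which equals $1$ near the centre. By \eqref{GK} and duality, for
$n\ge2$ there is $w\in H_n$ with $X_-w=(X_-\chi)a^n$ and
$\norm w\le C\norm{(X_-\chi)a^n}$, where $C$ is independent of $n$. This bound
decays exponentially in $n$, whereas $\norm{\chi a^n}^{1/n}\to1$. Hence
$h_n=\chi a^n-w$ is nonzero for large $n$, and $X_-h_n=0$. By
\eqref{isothermal} it is smooth with isolated zeros. Now use (1) repeatedly.
\end{proof}

If the modes of $F$ are bounded from below, we set for $\tau>0$
\[
  F(\tau)=\sum_ke^{-k\tau}F_k,\qquad
  L=e^{-\tau}X_++e^{\tau}X_-=\cosh\tau\,X-i\sinh\tau\,X_\perp.
\]
Then
\begin{equation}\label{damping}
  LF(\tau)=(XF)(\tau),\qquad
  \norm{h(\tau)}^2\le\frac{\norm h_\A^2}{e^{2\tau}-1}\quad\text{for }h\in\A.
\end{equation}
For fixed $\tau$, cutoffs and Friedrichs' lemma show that $C_c^\infty(SM)$ is
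dense in $\{F\in L^2:LF\in L^2\}$ with the graph norm. Therefore
$\int(LF)G=-\int F\,LG$ on this space, and the Leibniz rule holds for
multiplication by a bounded function $u$ with $Lu$ bounded.

\section{Regularity and decay of $u^f$}

In this section $K\le0$, the field $f$ satisfies \eqref{hyp2}, and $If=0$. This
covers both theorems. We may and do take $f$ real. As a function on $SM$ it has
degree at most $m$, and $|f|+|Vf|+|X_\perp f|\le C\mu(r)$. Put
\[
  u=u^f=\int_0^\infty f\circ\varphi_t\,dt,\qquad
  u^T=\int_0^Tf\circ\varphi_t\,dt.
\]
Because $If=0$, we have $u^T\to u$ locally uniformly both as $T\to\infty$ and
as $T\to-\infty$. The function $u$ is continuous, $Xu=-f$, and
$u(x,-v)=(-1)^{m+1}u(x,v)$. The last identity and \eqref{escape} give
\begin{equation}\label{udecay}
  |u|\le C\nu(r),\qquad\text{where}\quad
  \nu(r)=\mu(r)+\int_0^\infty\mu\big(\sqrt{r^2+t^2}\big)\,dt.
\end{equation}
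The function $\nu$ is continuous and decreases to zero.

Fix $\xi\in SM$ and consider the Jacobi equation
$\ddot y+K(\varphi_t\xi)y=0$. By the structural equations the vector
$yX_\perp-\dot yV$ along the orbit of $\xi$ is invariant under $d\varphi_t$.
For $T>0$ let $y_T$ be the solution with $y_T(0)=1$ and $y_T(T)=0$. It is
convex and decreasing on $[0,T]$, so $a_T=-\dot y_T(0)\ge1/T$. If $j$ is the
solution with $j(0)=0$ and $j'(0)=1$, then $\partial_Ta_T=-j(T)^{-2}$ and
$j(T)\ge T$. Hence the smooth functions $a_T$ converge uniformly on $SM$ to a
continuous function $a^+\ge0$. The limit $y^+$ of the $y_T$ is positive, convex
and non-increasing on $\mR$. It is the only solution with $y(0)=1$ that is
bounded on $[0,\infty)$. Reversing time, we get a non-decreasing solution $y^-$
and a continuous function $a^-=\dot y^-(0)\ge0$. We have
\begin{equation}\label{stable}
  (X_\perp\pm a^\pm V)u^T(\xi)
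  =\int_0^T\big(y^\pm X_\perp f-\dot y^\pm Vf\big)(\varphi_t\xi)\,dt.
\end{equation}
On the half-line $\pm t\ge0$ the function $y^\pm$ is at most $1$ and has total
variation at most $1$. So as $T\to\pm\infty$ the right hand side converges
locally uniformly to a continuous function $G^\pm$, and
\begin{equation}\label{Gbound}
  |G^\pm|\le C\nu(r_0),\qquad\text{where}\quad r_0(\xi)=\min_tr(\varphi_t\xi).
\end{equation}

We do not yet know that $u$ is differentiable, so we argue as for viscosity
solutions \cite{CL83}. Call $\alpha\in T_\xi^*SM$ a \emph{contact covector} if
$\alpha=d\psi(\xi)$ for a $C^1$ function $\psi$ such that $u-\psi$ has a local
maximum at $\xi$.

\begin{Lemma}\label{contact}
Let $Y$ be a smooth nonvanishing vector field on an open subset of $SM$. If
$\alpha(Y)\le A$ for all contact covectors there, then
$u(e^{tY}\xi)-u(\xi)\le At$ for $t\ge0$. If all contact covectors are values of
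one continuous $1$-form, then $u\in C^1$.
\end{Lemma}

\begin{proof}
It suffices to work in a closed flow box $[0,t_2]\times\{|q|\le1\}$ with
$Y=\partial_t$. Suppose $u(t_1,0)-A't_1>u(0,0)$ with $A'>A$ and $0<t_1<t_2$.
Let $\psi=A't+|q|^2/\eps+\eps/(t_2-t)$. As $\eps\to0$, the maximum points of
$u-\psi$ approach $\{q=0\}$, and the maximum exceeds $u(0,0)$ by a fixed
amount. So for small $\eps$ it is attained at an interior point. There
$Y\psi>A$, a contradiction. The second claim follows by applying the first to
the coordinate vector fields and their negatives on small open sets.
\end{proof}

\begin{Lemma}\label{horizontal}
Every contact covector satisfies
\begin{equation}\label{system}
  \alpha(X)=-f,\qquad \alpha(X_\perp)\pm a^\pm\alpha(V)=G^\pm.
\end{equation}
The function $u$ is uniformly Lipschitz along smooth unit speed curves tangent
to the span of $X$ and $X_\perp$, and its weak derivative satisfies
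$|X_\perp u|\le C\nu(r_0)$.
\end{Lemma}

\begin{proof}
The first equation holds since $u$ is differentiable along the flow. For the
others we may assume that the maximum of $u-\psi$ at $\xi$ is strict. Then
$u^T-\psi$ has local maxima at points $\xi_T$ tending to $\xi$ as
$T\to\pm\infty$. At these points $d\psi=du^T$, and we pass to the limit in
\eqref{stable}. Since $a^\pm\ge0$, the number $\alpha(X_\perp)$ lies between
$G^+$ and $G^-$. The remaining claims follow from \eqref{Gbound} and Lemma
\ref{contact}, applied locally.
\end{proof}

\begin{Lemma}\label{vertical}
For all $(x,v)\in SM$, $\theta\in\mR$ and $T>0$,
\[
  |u(x,e^{i\theta}v)-u(x,v)|\le C\big(T|\theta|+\nu(T)\big),
\]
with $C$ independent of $T$.
\end{Lemma}

\begin{proof}
By the parity of $u$ we may assume that $(x,v)$ is escaping. Let $\xi(s)$ be
the integral curve of $X_\perp+a_TV$ with $\xi(0)=(x,v)$. Since $y_T(T)=0$, the
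base point of $\varphi_T\xi(s)$ does not depend on $s$, and by \eqref{escape}
it satisfies $r\ge T$. The analogue of \eqref{stable} for $y_T$ gives
$|(X_\perp+a_TV)u^T|\le C$. From $u=u^T+u\circ\varphi_T$ and \eqref{udecay} we
obtain
\[
  |u(\xi(s))-u(x,v)|\le C|s|+C\nu(T).
\]
Parallel transport $\xi(s)$ back to $x$ along the projection of the curve. By
Lemma \ref{horizontal} this changes $u$ by at most $C|s|$. The result is the
vector $v$ rotated by the angle $\int_0^sa_T(\xi(s'))\,ds'$. Since
$a_T\ge1/T$, this angle equals $\theta$ for some $s$ with $|s|\le T|\theta|$.
\end{proof}

\begin{Lemma}\label{C0}
If $K<0$ everywhere, then $u\in C^1(SM)$ and $X_\perp u\to0$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
Now $y^\pm$ are strictly convex, so $a^\pm>0$ and \eqref{system} determines
$\alpha$. Thus $u\in C^1$ by Lemma \ref{contact}, and
$|X_\perp u|\le\max|G^\pm|$. By symmetry it suffices to show that $G^+$ tends
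to zero. In view of \eqref{Gbound} we only need to show that
$G^+(\varphi_t\xi)\to0$ as $|t|\to\infty$, uniformly for $r(\xi)\le R_0$, where
$R_0$ is fixed. With $y^+$ the solution belonging to $\xi$,
\[
  G^+(\varphi_t\xi)=\frac1{y^+(t)}\int_t^\infty
  \big(y^+X_\perp f-\dot y^+Vf\big)(\varphi_s\xi)\,ds.
\]
The part $|s|>S$ contributes at most
$C\mu(S-R_0)+C\int_{S-R_0}^\infty\mu$, which is small for large $S$. The part
$|s|\le S$ is absent when $t>S$. It tends to zero uniformly as $t\to-\infty$,
since then $y^+(t)\ge1+a^+(\xi)|t|$.
\end{proof}

The next lemma reduces both theorems to a statement about the modes of $u$.

\begin{Lemma}\label{finite}
If $u$ has finite degree, then $f$ is potential.
\end{Lemma}

\begin{proof}
We may assume $u\ne0$. Since $Vu$ is continuous and $\alpha(V)=Vu$ for contact
covectors, \eqref{system} and Lemma \ref{contact} show that $u\in C^1$. Let $d$
be the largest mode of $u$. If $d\ge m$, then $X_+u_d=-f_{d+1}=0$. By
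\eqref{isothermal} and $\Delta\lambda\ge0$ the function $\log|u_d|$ is then
subharmonic. As $|u_d|\to0$ at infinity, the maximum principle gives $u_d=0$, a
contradiction. Since $u$ is real, this settles the case $m=0$. For $m\ge1$ it
shows that $u$ has degree at most $m-1$. By its parity $u$ is then a symmetric
$(m-1)$-tensor field, and $f=X(-u)$.
\end{proof}

\section{A weighted energy estimate}

Let $Z=SM\times(0,\infty)$ and $Z_R=SB_R\times(0,\infty)$, with last coordinate
$\tau$. In this section $c=\cosh\tau$ and $s=\sinh\tau$. The vector fields
\[
  D=V+i\partial_\tau,\qquad L=cX-isX_\perp
\]
commute, and together with their conjugates they form a frame. So they span the
bundle $T^{0,1}Z$ of a complex structure. This is the interior of the twistor
space of \cite{BP23} without its zero section. The equation $Dw=0$ says that
$w$ is a holomorphic function of $e^{i\theta-\tau}$ over each point of $M$. By
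\eqref{damping}, a first integral $h$ defines a holomorphic function $h(\tau)$
on $Z$, which we also denote by $h$.

Since $D$ and $L$ commute and preserve $d\Sigma\wedge d\tau$, the $(2,0)$-form
$\Theta=\iota_D\iota_L(d\Sigma\wedge d\tau)$ is closed, hence holomorphic. It
vanishes nowhere, and $\Theta\wedge\bar\Theta$ is a constant multiple of
\[
  d\omega=sc\,d\Sigma\,d\tau.
\]

For a real function $\psi$ and $(Y_1,Y_2)=(D,L)$ the Levi form has the entries
$\psi_{jk}=\partial\dbar\psi(\bar Y_j,Y_k)
=\bar Y_jY_k\psi-[\bar Y_j,Y_k]^{0,1}\psi$. We have
\[
  [\bar D,D]=0,\qquad[\bar L,D]=-2i(sX+icX_\perp),\qquad[\bar L,L]=2iscKV,
\]
and the $(0,1)$-parts of the last two are $\frac i{sc}L$ and $iscKD$. If
$V\psi=0$, it follows that
\begin{equation}\label{levi}
\begin{gathered}
  \psi_{11}=\partial_\tau^2\psi,\qquad
  \psi_{21}=i\bar L\partial_\tau\psi-\frac i{sc}L\psi,\\
  \psi_{22}=c^2X^2\psi+s^2X_\perp^2\psi+scK\partial_\tau\psi.
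\end{gathered}
\end{equation}
In particular, convex decreasing functions of $\tau$ are plurisubharmonic. If
$\psi$ is strictly plurisubharmonic and $\beta$ is a $(0,1)$-form, let
$|\beta|_\psi^2$ be the supremum of
$|\beta(Y)|^2/\partial\dbar\psi(\bar Y,Y)$ over $0\ne Y\in T^{0,1}Z$.

\begin{Lemma}\label{psh}
The manifold $Z_R$ carries a complete K\"ahler metric. If
$\rho=(1-r^2/(8R^2))\tanh\tau$, then $-\rho$ is strictly plurisubharmonic on
$Z_R$, and whenever $\beta(D)=0$,
\[
  |\beta|^2_{-\rho}\le\frac{10c}{s}\,\frac{|\beta(L)|^2}{|K|+R^{-2}}.
\]
\end{Lemma}

\begin{proof}
The function $p=-\log(R^2-r^2)$ satisfies $\Hess p>dp\otimes dp$. For
$\psi=p-\log\tanh\tau$, formula \eqref{levi} gives $\psi_{11}>(sc)^{-2}$,
$|\psi_{21}|=|Lp|/(sc)$ and $\psi_{22}>|Lp|^2$. So $\psi$ is strictly
plurisubharmonic, and it is bounded from below. The map $(\psi,\log\tau)$ from
$Z_R$ to $\mR^2$ is proper and has bounded differential in the K\"ahler metric
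$i\partial\dbar(e^\psi-\log\tau)$. This metric is therefore complete.

Next let $\sigma=1-r^2/(8R^2)$ and $\psi=-\rho$. Then
\begin{gather*}
  \psi_{11}=\frac{2s\sigma}{c^3},\qquad\psi_{21}=\frac{2s}{c^2}X_\perp\sigma,\\
  \psi_{22}=\frac sc\big(|K|\sigma-c^2X^2\sigma-s^2X_\perp^2\sigma\big).
\end{gather*}
On $B_R$ we have $\sigma\ge7/8$, $|\nabla\sigma|\le1/(4R)$ and
$\Hess\sigma\le-g/(4R^2)$. Hence
\[
  \psi_{22}-\frac{|\psi_{21}|^2}{\psi_{11}}
  \ge\frac sc\Big(\frac78|K|+\frac1{4R^2}-\frac1{7R^2}\Big)
  \ge\frac s{10c}\big(|K|+R^{-2}\big).\qedhere
\]
\end{proof}

We can thus use H\"ormander's estimate in Demailly's form. This holds for
$(n,1)$-forms with values in a positive line bundle on any complex $n$-manifold
admitting a complete K\"ahler metric. Applied to $\Theta\wedge\beta$ and the
trivial bundle, it reads as follows.

\begin{TheoremNoNumber}[{\cite[Th\'eor\`eme 4.1]{Dem82}}]
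Let $\psi$ be smooth and strictly plurisubharmonic on $Z_R$, and let $\beta$ be
a smooth $\dbar$-closed $(0,1)$-form. There is a smooth $w$ with
$\dbar w=\beta$ and
\begin{equation}\label{hormander}
  \int_{Z_R}|w|^2e^{-\psi}\,d\omega\le\int_{Z_R}|\beta|_\psi^2e^{-\psi}\,d\omega,
\end{equation}
provided that the right hand side is finite.
\end{TheoremNoNumber}

Near $\tau=0$ the density of $d\omega$ is comparable to $\tau$. The argument of
\cite{BC00} improves this to $\tau^\eps$.

\begin{Lemma}\label{weighted}
Let $0<\eps\le1/2$. Let $W>0$ be smooth on $Z_R$ and bounded for $\tau\ge1$,
with $\log W$ plurisubharmonic. Let $y$ be smooth on $Z_R$ with $Dy=0$ and
\[
  J=\int_{Z_R}\frac{|y|^2e^{2(m+1)\tau}}{(|K|+R^{-2})W}\,d\Sigma\,d\tau<\infty.
\]
Then there is a smooth $w$ with $Dw=0$ and $Lw=y$, whose modes are greater than
$m$, such that
\begin{equation}\label{west}
  \int_0^2\int_{SB_R}\frac{|w|^2}W\,\tau^\eps\,d\Sigma\,d\tau\le\frac{CJ}\eps.
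\end{equation}
Here $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
Define $\beta$ by $\beta(D)=0$ and $\beta(L)=y$. It is $\dbar$-closed since
$Dy=0$ and $[D,L]=0$. The function $\psi=\log W-2m\tau$ is plurisubharmonic.
Put $t=1-\eps$ and $\chi=-t\log(\rho+\delta)$, where $0<\delta\le1$. Then
$\chi$ is bounded and
\begin{equation}\label{twist}
  i\partial\dbar\chi=\frac t{\rho+\delta}\,i\partial\dbar(-\rho)
  +\frac1t\,i\partial\chi\wedge\dbar\chi.
\end{equation}
Lemma \ref{psh} gives $\int|\beta|^2_{-\rho}e^{-\psi}d\omega\le10J$. So by
\eqref{hormander} with the weight $\psi+\chi$, the equation $\dbar w=\beta$ has
a solution in $L^2(e^{-\psi}d\omega)$. Let $w$ be the solution of least norm.
It does not depend on $\delta$.

The function $we^\chi$ is orthogonal to the holomorphic functions in
$L^2(e^{-\psi-\chi}d\omega)$. It is therefore the least solution in that space
of the $\dbar$-equation with right hand side $e^\chi(\beta+w\dbar\chi)$. By
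\eqref{twist} and the Cauchy-Schwarz inequality,
\[
  |\beta+w\dbar\chi|^2_{\psi+\chi}
  \le\frac{\rho+\delta}t|\beta|^2_{-\rho}+t|w|^2.
\]
We insert this in \eqref{hormander} and absorb the last term, which gives
\[
  \eps\int_{Z_R}|w|^2(\rho+\delta)^{-t}e^{-\psi}\,d\omega
  \le\frac1t\int_{Z_R}(\rho+\delta)^\eps|\beta|^2_{-\rho}e^{-\psi}\,d\omega
  \le40J.
\]
Letting $\delta\to0$ and using $\rho\le\tanh\tau$, we obtain
\[
  \int_{Z_R}\frac{|w|^2}W\,e^{2m\tau}c^2(\tanh\tau)^\eps\,d\Sigma\,d\tau
  \le\frac{40J}\eps.
\]
This implies \eqref{west}. Since $Dw=0$, we have a Laurent expansion
$w(\tau)=\sum e^{-k\tau}w_k$. The convergence of the last integral over
$\tau\ge1$ forces $w_k=0$ for $k\le m+1$.
\end{proof}

We now pair $w$ with the function $u$ of Section 3. Let
$\chi_R\in C_c^\infty(B_R)$ equal $1$ on $B_{R-1}$, with $0\le\chi_R\le1$ and
$|\nabla\chi_R|\le2$. Suppose that $y$ is supported over $B_{R-1}$. For fixed
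$\tau$ we have $\int u\,y(\tau)=-\int L(\chi_Ru)\,w(\tau)$ and
$Lu=-cf-isX_\perp u$. The term containing $f$ integrates to zero, because the
modes of $w$ exceed $m$. Hence for $0<\tau\le2$
\begin{equation}\label{pairing}
  \Big|\int_{SM}u\,y(\tau)\Big|
  \le C\tau\Big|\int_{SM}\chi_R(X_\perp u)w(\tau)\Big|
  +C\int_{SB_R\setminus SB_{R-1}}|u||w(\tau)|.
\end{equation}

\section{Fractional weights and the proof of Theorem 1}

Assume \eqref{hyp1} and $If=0$. We may take $\eta\le1/2$. For the Euclidean
plane the conclusion is known: by \cite[Theorem 1.2]{LRS18} the function $u$
has finite degree. So we assume that $M$ is not flat and fix the first integral
$h$ of Lemma \ref{beurling}(3). Section 3 applies, with
\begin{equation}\label{nu}
  \nu(r)\le Ce^{-\eta r/2}(1+\ell(r))^{-\eta}.
\end{equation}
Lemma \ref{vertical} with $T=|\theta|^{-1/4}$ shows that the restrictions of
$u$ to the fibres are uniformly bounded in the H\"older space $C^{3/4}$. The
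following lemma will let us multiply $h$ by powers of $u$.

\begin{Lemma}\label{commutator}
Multiplication is continuous from $C^{3/4}(S^1)\times H^{-2/3}(S^1)$ to
$H^{-2/3}(S^1)$. If $P_\tau$ is the Fourier multiplier $e^{-|k|\tau}$ and
$\tau\le1$, then
\[
  \norm{P_\tau(aF)-aP_\tau F}_{L^2(S^1)}
  \le C\tau^{1/12}\norm a_{C^{3/4}}\norm F_{H^{-2/3}}.
\]
\end{Lemma}

\begin{proof}
We prove the dual statements. The square of the $H^{2/3}$ norm of $q$ is
comparable to
$\norm q_{L^2}^2+\int\norm{q(\cdot+t)-q}^2_{L^2}|t|^{-7/3}dt$, which gives the
first claim. Let $\norm a_{C^{3/4}}=1$. The commutator $S=[P_\tau,a]$ has the
kernel $p_\tau(\theta-\theta')(a(\theta')-a(\theta))$, where $p_\tau$ is the
Poisson kernel. Since $\int p_\tau(t)|t|^{3/4}dt\le C\tau^{3/4}$, we have
$\norm{Sq}_{L^2}\le C\tau^{3/4}\norm q_{L^2}$. For $|t|\le\tau$ the bound
$|p_\tau(\cdot+t)-p_\tau|\le C|t|p_\tau/\tau$ gives
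\[
  \norm{Sq(\cdot+t)-Sq}_{L^2}\le C(|t|\tau^{-1/4}+|t|^{3/4})\norm q_{L^2}.
\]
So for all $t$ the left hand side is at most
$C\min(|t|,\tau)^{3/4}\norm q_{L^2}$. It follows that
$\norm{Sq}_{H^{2/3}}\le C\tau^{1/12}\norm q_{L^2}$.
\end{proof}

Let $\cH$ be the space of distributions on $SM$ with
$\sum(1+|k|)^{-4/3}\norm{F_k}^2<\infty$. It contains $\A$. Applying the lemma on
each fibre, we can define
\[
  h^{(j)}=u^jh\in\cH,\qquad j\ge0,
\]
and $u^jh(\tau)\to h^{(j)}$ in $\cH$ as $\tau\to0$.

\begin{Lemma}\label{base}
The modes of $h^{(1)}$ are at least $-m$.
\end{Lemma}

\begin{proof}
Let $\phi\in\Omega_k$ with $k>m$. For large $R$ we apply Lemma \ref{weighted}
with
\[
  y=e^{-k\tau}\phi\,h(\tau),\qquad
  W=\big(|h|^2+1/\Vol(SB_R)\big)^{1-\eta},\qquad\eps=\eta/2.
\]
The weight is bounded for $\tau\ge1$ by the maximum principle in the fibres.
By H\"older's inequality and \eqref{damping},
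\[
  J\le R^2\int_Z|\phi|^2|h|^{2\eta}\,d\Sigma\,d\tau
  \le CR^2\int_0^\infty(e^{2\tau}-1)^{-\eta}\,d\tau\le CR^2.
\]
Put $\delta=e^{-\eta R/2}$. By \eqref{west} there is $\tau\in[\delta,2\delta]$
with
\begin{equation}\label{good}
  \int_{SB_R}\frac{|w(\tau)|^2}{W(\tau)}\le CR^2\delta^{-1-\eta/2}.
\end{equation}

Let $E=(1+\ell(r_0))^{-\eta}$. The oriented geodesics meeting $B_t$ have total
measure $2\ell(t)$, and each spends time at most $2R$ in $B_R$. By Santal\'o's
formula the set $SB_R\cap\{r_0<t\}$ has measure at most $4R\ell(t)$. Hence
$\int_{SB_R}E^{2/\eta}\le4R$, and
\[
  \int_{SB_R}E^2W(\tau)\le(4R)^\eta\big(\norm{h(\tau)}^2+1\big)^{1-\eta}
  \le CR\delta^{\eta-1}.
\]
Together with \eqref{good} this gives
$\int_{SB_R}E|w(\tau)|\le CR^{3/2}\delta^{-1+\eta/4}$. By Lemma
\ref{horizontal}, \eqref{udecay} and \eqref{nu} we have $|X_\perp u|\le CE$,
and $|u|\le C\delta E$ outside $SB_{R-1}$. So \eqref{pairing} yields
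\[
  \Big|\int_{SM}u\,h(\tau)\phi\Big|\le CR^{3/2}e^{-\eta^2R/8}.
\]
Letting $R\to\infty$, we find that $h^{(1)}$ annihilates $\phi$. Thus $-k$ is
not a mode of $h^{(1)}$.
\end{proof}

We cannot simply divide by $h$, which may have zeros. We therefore extend the
lemma to all powers of $u$.

\begin{Lemma}\label{powers}
For every $j\ge0$ the modes of $h^{(j)}$ are at least $-jm$.
\end{Lemma}

\begin{proof}
We have $Lu=-f+O(\tau)$ in $L^\infty$ and $\tau\norm{h(\tau)}\to0$. Letting
$\tau\to0$ in $L(u^lh(\tau))=lu^{l-1}(Lu)h(\tau)$, we get
$Xh^{(l)}=-lfh^{(l-1)}$ for all $l\ge1$.

Suppose that the claim holds up to some $j\ge1$. For $l\le j$ we can form
$F^l=h^{(l)}(\tau)\in L^2(SM)$. By \eqref{damping} and Lemma \ref{commutator},
\begin{equation}\label{Fl}
  LF^l=-lf(\tau)F^{l-1},\qquad
  \norm{F^l-u^lh(\tau)}\to0\quad\text{as }\tau\to0.
\end{equation}
Here we used that $F^l-P_\tau h^{(l)}$ involves only finitely many modes and so
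tends to zero in $L^2$. Define
\[
  Q=\sum_{l=0}^j(-1)^l\binom{j+1}lu^{j+1-l}F^l,\qquad
  Q'=\sum_{l=0}^j(-1)^l\binom jlu^{j-l}F^l.
\]
By \eqref{Fl} and the binomial theorem, both $Q'$ and $Q-(-1)^ju^{j+1}h(\tau)$
tend to zero in $L^2$. The identities
$(j+1-l)\binom{j+1}l=(j+1)\binom jl$ and $l\binom{j+1}l=(j+1)\binom j{l-1}$ give
\[
  \frac{LQ}{j+1}=\big(Lu+f(\tau)\big)Q'-(-1)^jf(\tau)F^j.
\]

Let $\phi\in\Omega_k$ with $k>(j+1)m$, and take $b$ from Lemma
\ref{beurling}(2). The product $f(\tau)F^jb(\tau)$ is integrable and has only
positive modes, so its integral is zero. Therefore
\[
  e^{-k\tau}\int Q\phi=-\int(LQ)\,b(\tau)
  =-(j+1)\int\big(Lu+f(\tau)\big)Q'\,b(\tau).
\]
Here $Lu+f(\tau)=O(\tau)$ in $L^\infty$ and $\norm{b(\tau)}\le C\tau^{-1/2}$, so
the right hand side tends to zero with $\tau$. Hence $h^{(j+1)}$ annihilates
$\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
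Identify a fibre $S_xM$ with the unit circle, with coordinate $\zeta$, and put
$U=\zeta^mu(x,\cdot)$. For almost every $x$ the restriction of $h$ is a nonzero
element of $H^{-2/3}(S^1)$, and by Lemma \ref{powers} none of the distributions
$U^jh$ has a negative mode. Fix such an $x$. Let $n_0$ be the least mode
occurring in any $U^jh$, and let $F$ be one of these distributions in which it
occurs.

Suppose that $U$ has a mode $-l<0$. A suitable multiple $U'$ of $\zeta^lU$ has
mean $1$. By Fej\'er's theorem $U'=1+p+\bar q+e$, where $p$ and $q$ are
polynomials in $\zeta$ without constant term and $\sup|e|<1/2$. The function
$G=U'-p-q$ has real part at least $1/2$. So $\sup|1-\eps G|<1$ for a small
$\eps>0$, and then $(1-\eps G)^N\to0$ in $C^{3/4}$ as $N\to\infty$. By Lemma
\ref{commutator}, $(1-\eps G)^NF\to0$ in $H^{-2/3}$.

On the other hand, $(1-\eps G)^NF-F$ is a linear combination of the
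distributions $\zeta^aU^jh$ with $a\ge1$, whose modes exceed $n_0$. So the
coefficient of index $n_0$ of $(1-\eps G)^NF$ is nonzero and independent of
$N$. This contradiction shows that $U$ has no negative modes.

Since $u$ is real and continuous, it has degree at most $m$. Lemma \ref{finite}
finishes the proof.
\end{proof}

\section{Peak functions and the proof of Theorem 2}

In this section $K<0$ everywhere. We construct a weight which is integrable on
each level of $\tau$ and has a good lower bound over a given disc.

\begin{Lemma}\label{peak}
Fix a closed disc $B\subset M$ and $T\ge1$. For each $\delta\in(0,T]$ there are
at most $C\delta^{-2}$ first integrals $h^{\delta,i}$ such that
$\norm{h^{\delta,i}}_\A\le C\delta^{7/8}$ and $\max_i|h^{\delta,i}|\ge1/2$ on
$SB\times[\delta/2,\delta]$.
\end{Lemma}

\begin{proof}
Cover $SB$ by compact subsets of finitely many charts
$(t,q)\in\mR\times\mR^2$ in which $X=\partial_t$. Given $(t_0,q_0)$ in one of
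these subsets and $\tau_0\in(0,T]$, introduce rescaled coordinates by
\[
  t=t_0+t',\qquad q=q_0+\tau_0q',\qquad\tau=\tau_0(1+\tau').
\]
They range over a small fixed cube $Q$ about the origin, on which
$|\tau'|\le1/2$. We will find a first integral of norm at most $C\tau_0^{7/8}$
whose modulus is at least $1/2$ on a smaller cube of fixed size. This suffices,
since $C\delta^{-2}$ such cubes cover $SB\times[\delta/2,\delta]$. All
constants below are independent of $(t_0,q_0,\tau_0)$.

In the rescaled coordinates the vector fields $X$, $\tau_0X_\perp$, $\tau_0V$
and $\tau_0\partial_\tau$ depend smoothly on $(t_0,q_0,\tau_0)$ up to
$\tau_0=0$, where they still form a frame. The same holds for $\tau_0D$, $L$ and
their conjugates. So we have a smooth family of complex structures on $Q$ with
compact parameter set. The Newlander-Nirenberg theorem with parameters
\cite{NW63} gives holomorphic coordinates $z$ centred at the origin, defined on
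a neighbourhood of fixed size, with uniform $C^1$ bounds for $z$ and its
inverse. On $Q$ the measure $d\omega$ is comparable to $\tau_0^4$ times
Lebesgue measure. By \eqref{levi} and $K<0$, the Levi form of the
plurisubharmonic function $e^{-\tau/\tau_0}$ is uniformly positive on $Q$ in
the frame $(\tau_0D,L)$.

Let $\chi(z)$ be a fixed cutoff with small support which equals $1$ near $z=0$.
If $A$ is a large constant, then for all large $R$
\[
  \psi=Ae^{-\tau/\tau_0}-\rho+2\chi\log(|z|^2+1/R)
\]
is strictly plurisubharmonic on $Z_R$, with uniformly positive Levi form on
$Q$. It is uniformly bounded from above, and uniformly bounded on the support
of $\dbar\chi$. By \eqref{hormander} we can solve $\dbar w_R=\dbar\chi$ with
$\int|w_R|^2e^{-\psi}d\omega\le C\tau_0^4$. Let $w$ be a weak limit as
$R\to\infty$. Near $z=0$ it is holomorphic and $|w|^2|z|^{-4}$ is integrable,
so $w$ vanishes at $z=0$. Thus $F=\chi-w$ is holomorphic on $Z$, equals $1$ at
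$z=0$, and satisfies
\begin{equation}\label{Fnorm}
  \int_Z|F|^2\,d\omega\le C\tau_0^4.
\end{equation}
Write $F=\sum e^{-k\tau}F_k$. Then $X_+F_{k-2}+X_-F_k=0$ for all $k$, and
\eqref{Fnorm} shows that $F_k=0$ for $k\le1$ and $\norm{F_k}\le Ck\tau_0^2$ for
$k\ge2$.

Let $N=\lceil\Lambda\tau_0^{-9/8}\rceil$, where $\Lambda$ is large. Set
$\tilde F_k=F_k$ for $k\le N$. For $k>N$ obtain $\tilde F_k$ from
$\tilde F_{k-2}$ by Lemma \ref{beurling}(1). Then $\tilde F$ is a first
integral and $\norm{\tilde F}_\A\le CN\tau_0^2\le C\Lambda\tau_0^{7/8}$. With
respect to Lebesgue measure in the rescaled coordinates,
$\norm F_{L^2(Q)}\le C$ and
\[
  \norm{\tilde F-F}_{L^2(Q)}\le C\tau_0\sum_{k>N}ke^{-k\tau_0/2}
  \le C\tau_0^{-1}\exp\big(-\Lambda\tau_0^{-1/8}/4\big).
\]
This tends to zero as $\Lambda\to\infty$, uniformly in $\tau_0\in(0,T]$. For a
fixed large $\Lambda$ the Cauchy estimates give $|\tilde F|\ge1/2$ on a cube of
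fixed size about the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $h=\sum_{l\ge n}h_l$ be the first integral of Lemma \ref{beurling}(3), and
let $B$ be a closed disc over which $h_n$ does not vanish. Choose $T\ge1$ so
large that $|h(\tau)|\ge\frac12e^{-n\tau}|h_n|$ on $SB$ for $\tau\ge T$. With
$\delta$ running through $T,T/2,T/4,\dots$, put
\[
  W_0=|h|^2+\sum_\delta\delta^{1/2}\sum_i|h^{\delta,i}|^2.
\]
Since $\sum_\delta\delta^{1/2}\delta^{-2}\delta^{7/4}<\infty$, Lemma \ref{peak}
and \eqref{damping} give $\int_{SM}W_0(\tau)\le C/\tau$. The terms are squared
moduli of holomorphic functions, so the series converges in $C^\infty(Z)$. For
large $R$ the weight $W=W_0+1/\Vol(SB_R)$ is admissible in Lemma
\ref{weighted}. It satisfies
\begin{equation}\label{Wupper}
  \int_{SB_R}W(\tau)\le C/\tau\qquad\text{for }\tau\le2,
\end{equation}
and over $B$ we have $W\ge C^{-1}\min(\tau,1)^{1/2}e^{-2n\tau}$.

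Let $k>n+m+1$ and let $\phi\in\Omega_k$ be supported over $B$. Apply Lemma
\ref{weighted} with $y=e^{-k\tau}\phi$. By the lower bound for $W$, and because
$K<0$ on $B$, we have $J\le C$ independently of $R$. Put
$\Phi(\tau)=\int_{SB_R}|w(\tau)|$. From \eqref{west}, \eqref{Wupper} and the
Cauchy-Schwarz inequality we get
\[
  \int_0^2\big(\tau\Phi(\tau)\big)^2\tau^\eps\,\frac{d\tau}\tau\le\frac C\eps.
\]
The interval $[e^{-2/\eps},e^{-1/\eps}]$ has measure $1/\eps$ for $d\tau/\tau$,
and $\tau^\eps\ge e^{-2}$ on it. So it contains a point $\tau$ with
$\tau\Phi(\tau)\le C$. There is also $\tau_1\in[1,2]$ with
$\Phi(\tau_1)\le C\eps^{-1/2}$.

Let $a^N$ be the fibrewise Fej\'er mean of degree $N$ of $X_\perp u$. By Lemma
\ref{C0}, $a^N\to X_\perp u$ uniformly on $SM$. The Fourier components of index
$l$ of $w(\tau)$ and $w(\tau_1)$ differ by the factor $e^{l(\tau_1-\tau)}$, so
\[
  \Big|\int_{SM}\chi_Ra^Nw(\tau)\Big|\le C(N)\Phi(\tau_1)\le C(N)\eps^{-1/2}.
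\]
Now \eqref{pairing} and \eqref{udecay} give
\[
  \Big|\int_{SM}u\phi\Big|\le C\sup|X_\perp u-a^N|
  +C(N)\eps^{-1/2}e^{-1/\eps}+Ce^{2/\eps}\nu(R-1),
\]
where $C$ is independent of $N$. We let first $R\to\infty$, then $\eps\to0$ and
finally $N\to\infty$. This shows that $u_{-k}=0$ over $B$.

The admissible discs $B$ cover a dense subset of $M$, and $u$ is real and
continuous. So $u$ has degree at most $n+m+1$, and Lemma \ref{finite} applies.
\end{proof}

\end{document}
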